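\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Maps between representation spheres]{The homology of fixed points and maps between representation spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
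For a finite group $G$ and representations $V,W$ with $V^G=W^G=0$, let $d_G(V-W)$ denote the least positive degree on fixed points of a stable $G$-map $S^V\to S^W$. The $K$-theory of the cyclic quotients of $G$ gives a lower bound for its $p$-adic valuation. We show that this bound is correct up to $O((\dim V)^{3/4})$ for every $G$, and up to a constant exactly when the largest $p$-group quotient of $G$ is abelian. This gives an asymptotic answer, for all finite groups, to a question going back to Bredon and posed in general by Balderrama--Hou--Zhang. The proof uses the mod $p$ homology of genuine fixed point spectra to produce an Adams vanishing line.

As a consequence, for every finite $p$-group we determine when there is a $G$-map $S(V)\to S(W)$, up to enlarging $W$ by $o(\dim V)$ dimensions. In particular, the Borsuk--Ulam function of a $p$-group grows linearly if and only if the group is abelian, and in that case we compute it up to a logarithmic term.
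\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Equivariant $K$-theory obstructs the existence of maps between representation spheres, one cyclic quotient group at a time. We show that for large representations these obstructions are nearly the only ones. We construct the required maps by treating a genuine fixed point spectrum as an ordinary spectrum and running its classical Adams spectral sequence.

\subsection{Motivation}
Call a representation $V$ of a finite group $G$ \emph{reduced} if $V^G=0$. For $\alpha=V-W$ with $V$ and $W$ reduced, geometric fixed points give a homomorphism
\[\Phi^G:\pi_\alpha^GS^0=[S^V,S^W]^G\to\Z,\]
and we write $d_G(\alpha)$ for the nonnegative generator of its image. Balderrama--Hou--Zhang \cite[Question 1.1.1]{BHZ} ask for this image, and more generally for the image of $\Phi^H$ on $\pi^G_\alpha S^0$ whenever $\dim\alpha^H=0$.

For $G=C_2$, the answer was conjectured by Bredon \cite{Bredon} and proved by Landweber \cite{Landweber}. It is equivalent to knowing the stems of the Mahowald invariants of the powers of $2$ \cite{BG,MR}. Iriye \cite{Iriye} treated $C_p$. The strongest results we know are those of \cite{BHZ}, which reduce the question to $K$-theory when $\alpha$ is an actual representation and $H$ is a \emph{cyclic} subgroup of a $p$-group. For example, if $V$ is a sum of $k>0$ faithful complex characters of $G=C_{p^n}\ne C_2$, they find
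\[\nu_p\,d_G(V)=1+\lfloor k/(p^{n-1}(p-1))\rfloor .\]
As explained in \cite{BHZ}, little is known for noncyclic groups unless all fixed point dimensions of $\alpha$ are nonpositive.

The difficulty is visible for $G=(C_p)^r$ and $V=k\rb$, where $\rb$ is the reduced complex regular representation. One cyclic quotient shows that $\nu_pd_G(V)\ge k$. Smashing together the best maps for all cyclic quotients gives an upper bound of about $k(p^r-1)/(p-1)$. We will see that the truth is $k+O(1)$.

\subsubsection*{Borsuk--Ulam theorems}
Write $V\preceq W$ if there is a $G$-map of unit spheres $S(V)\to S(W)$. For reduced $V$ and $W$, this forces $d_G(V-W)=1$. The \emph{Borsuk--Ulam function} of $G\neq1$ is
\[b_G(n)=\min\{\dim W: V,W\text{ reduced},\ V\preceq W,\ \dim V\ge n\}.\]
Bartsch \cite{Bartsch} proved that $b_G(n)\to\infty$ exactly when $G$ is a $p$-group. His proof uses the Segal conjecture and gives no rate. Nagasaki \cite{Nagasaki} showed that the classical inequality $b_G(n)\ge n$ holds only for elementary abelian groups. Stolz \cite{Stolz} and Meyer \cite{Meyer} showed that the $K$-theory bound is essentially sharp for $C_4$ and $C_{p^2}$, respectively; see Crabb \cite{Crabb} for larger cyclic groups. Our concern is with noncyclic groups.

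\subsubsection*{The homology of fixed points}
One ingredient of our method comes from Carrick--Hill--Ravenel \cite{CHR}. To make a fixed point spectrum $X^G$ accessible to the Adams spectral sequence, they filter $X$, smash the filtration with the inflation $i_*K$ of an ordinary homology theory, and use the projection formula
\begin{equation}\label{eq:projection}
(i_*K\wedge X)^G\simeq K\wedge X^G.
\end{equation}
For $K=H\F_2$, this retains the coaction of the ordinary dual Steenrod algebra. They apply it to the slice tower and the isotropy separation sequence of Real bordism and its motivic lift.

We apply it to the isotropy filtration of representation spheres and Thom spectra, with $K=H\F_p$ and $K=BP$. We need none of the computations of \cite{CHR}. It is enough here to know that, after smashing with a suitable finite complex, the cohomology of each layer is free over a large enough exterior algebra.

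\subsection{Main results}

\subsubsection*{Section 2}
Fix a prime $p$, and set
\begin{equation}\label{eq:lambda}
\lambda_p(\alpha)=\max_N\ \tfrac12\,\nu_p\bigg(\frac{\det(1-g\mid V^N)}{\det(1-g\mid W^N)}\bigg).
\end{equation}
Here $N$ runs over the normal subgroups for which $G/N$ is a cyclic $p$-group, and $g$ is a generator of $G/N$. The term $N=G$ is zero, so $\lambda_p(\alpha)\geq0$. Some values are as follows.
\[
\begin{array}{c|c|c}
G&\alpha&\lambda_p(\alpha)\\ \hline\hline
C_{p^n}&k\text{ faithful complex characters}&k/(p^{n-1}(p-1))\\
(C_p)^r&V&\max_{|G/N|=p}\dim V^N/(2p-2)\\
Q_8&k\mathbb H&0
\end{array}
\]
We recall the classical argument that $\nu_pd_G(\alpha)\ge\lambda_p(\alpha)$, and we reduce the question of \cite{BHZ} to the case in which $H=G$ is a $p$-group.

\subsubsection*{Section 3}
We construct two auxiliary finite complexes using idempotents of Jeff Smith \cite[Appendix C]{orange}. The first is built from a lens space, following Kuhn--Lloyd \cite{KL}. Finite spectra with the same chromatic behavior appear in \cite{six}. The second is a version of the complexes of Smith and Mitchell \cite{Mitchell} with vanishing lines of small slope.

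\subsubsection*{Section 4}
Let $E$ be an elementary abelian $p$-group. Roughly, an $E$-spectrum $X$ is \emph{$k$-admissible} if $\Phi^EX\simeq0$ and each other $\Phi^HX$ is $(-2k(|E/H|-1))$-connective with free Borel cohomology.

\begin{theorem}[Theorem \ref{thm:vanishing}]
There is a constant $C$, depending only on $E$, with the following property. If $X$ is $k$-admissible and $y\in\pi_0(X^E)$ has Adams filtration at least $k+C$, then $a_{\rb}^Cy=0$.
\end{theorem}

The proof adapts the genericity argument of Hopkins--Palmieri--Smith \cite{HPS}. For cyclic groups, Adams spectral sequences were applied to these problems in \cite{Stolz,Meyer,GI}. The recent equivariant periodicity theorem of \cite{BHLM} is related in spirit, but we do not use it.

\subsubsection*{Section 5}
We apply the vanishing line to powers of $p$, and to powers of an Euler class on a complex projective space. The two resulting families of maps generate everything we need for abelian groups. Nonabelian groups contribute only to the error term.

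\begin{theorem}[Theorem \ref{thm:degree}]\label{main:degree}
Let $G$ be a finite group. There is a constant $C$ such that, for all reduced $V$ and $W$,
\[0\le\nu_p\,d_G(V-W)-\lambda_p(V-W)\le C(1+\dim V)^{3/4}.\]
The difference is bounded independently of $V$ and $W$ if and only if the largest $p$-group quotient of $G$ is abelian.
\end{theorem}

In particular, for abelian $G$ the integer $d_G(\alpha)$ is determined up to a bounded factor.

\subsubsection*{Section 6}
Our stable maps lie far outside the metastable range. We desuspend them by converting a fixed fraction of the source at a time.

\begin{theorem}[Theorem \ref{thm:maps}]\label{main:maps}
Let $G$ be a finite $p$-group and let $V,W$ be reduced. If $V\preceq W$, then $\lambda_p(V-W)=0$. Conversely, if $\lambda_p(V-W)=0$, then
\[V\preceq W\oplus N\rb_G\]
for an integer $N=o(\dim V)$ depending only on $G$ and $\dim V$. If $G$ is abelian, one may take $N=O(\log\dim V)$.
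\end{theorem}

For an abelian $p$-group $A\ne1$, let $\kappa(A)$ be the maximum of $\sum_Y|Y/Z|$ over cyclic subgroups $Z\ne1$, where $Y$ runs over the maximal cyclic subgroups containing $Z$. For instance, $\kappa((C_{p^e})^r)=p^{r(e-1)}$.

\begin{corollary}[Corollary \ref{cor:BU}]
If $G\neq1$ is an abelian $p$-group, then $b_G(n)=n/\kappa(G)+O(\log n)$. If $G$ is a nonabelian $p$-group, then $b_G(n)=o(n)$.
\end{corollary}

These results are asymptotic. We do not determine $d_G(\alpha)$ exactly, our constants are not explicit, and we do not claim that the exponent $3/4$ or the logarithm is optimal.

\subsection{Notation and conventions}
\begin{enumerate}
\item Representations are real, complex ones are regarded as real, and $\dim$ is real dimension. We write $\rho_G=\C[G]=\C\oplus\rb_G$, and $G'$ is the commutator subgroup.
\item The valuation $\nu_p$ is extended to $\Q(\mu_{p^\infty})$ with $\nu_p(p)=1$. We abbreviate $\delta_G(\alpha)=\nu_pd_G(\alpha)$.
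\item $G$-spectra are genuine, $D$ is duality, $A(G)=\pi_0^GS^0$ is the Burnside ring, and $W_GH=N_GH/H$. We usually omit $i_*$. See \cite{LMS,tD} for background.
\item The Euler class of $W$ is $a_W:S^0\to S^W$. It \emph{vanishes on} $S(V)$ if its composite with $S(V)_+\to S^0$ is stably null, or equivalently if it is divisible by $a_V$.
\item In Sections \ref{sec:complexes}--\ref{sec:degrees}, spectra are $p$-local, homology has $\F_p$ coefficients, and finite means compact. \emph{Finite type} means bounded below with finitely generated homotopy $\Z_{(p)}$-modules, and $e$-\emph{connective} means $\pi_i=0$ for $i<e$.
\item $I$ is the fiber of $S^0\to H\F_p$. A class in $\pi_*Y$ has \emph{Adams filtration} at least $s$ if it lifts to $I^s\wedge Y$, where $I^s=I^{\wedge s}$. For a comodule $M$, we write $\Ext(M)$ for Ext from the unit comodule to $M$.
\item Constants, including those implied by $O$ and $o$, may depend on the group.
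\end{enumerate}

\section{Fixed point degrees}\label{sec:formal}
In this section we collect the formal properties of $d_G$, prove the lower bound, and reduce to $p$-groups. The arguments are standard.

\subsection{Formal properties}
The relation $\preceq$ is transitive, and taking joins shows that it is compatible with direct sums.

\begin{lemma}\label{lem:formal}
Let $V,W$ be reduced, and let $\alpha,\beta$ be differences of reduced representations.
\begin{enumerate}
\item $d_G(\alpha)$ divides a power of $|G|$, and $\delta_G(\alpha+\beta)\le\delta_G(\alpha)+\delta_G(\beta)$.
\item If $V\preceq W$, then $d_G(V-W)=1$. In particular $\delta_G(\alpha-W)\le\delta_G(\alpha)$.
\item If $N$ is normal, then $\delta_{G/N}(\alpha^N)\le\delta_G(\alpha)$, with equality if $\alpha=\alpha^N$.
\item If $p^ja_W$ vanishes $p$-locally on $S(V)$, then $\delta_G(V-W)\le j$.
\item If $d_G(V-W)=1$, then $a_{W\oplus\rb_G}$ vanishes on $S(V)$.
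\end{enumerate}
\end{lemma}
\begin{proof}
After inverting $|G|$, the category of $G$-spectra splits according to geometric fixed points, so $\Phi^G$ becomes surjective. This and the smash product give (1). For (2), take the unreduced suspension of a map $S(V)\to S(W)$. For (3), use $\Phi^N$ and inflation. Part (4) follows from the cofiber sequence $S(V)_+\to S^0\to S^V$.

For (5), note that $A(G)\to\pi_0^GS^W$ is onto, since $\pi_{-1}^GS(W)_+=0$. Thus every $f:S^V\to S^W$ satisfies
\begin{equation}\label{eq:burnside}
fa_V=xa_W\quad\text{for some }x\in A(G)\text{ with }\Phi^Gx=\Phi^Gf.
\end{equation}
If $\Phi^Gf=1$, then $x-1$ is a sum of transfers from proper subgroups. These are killed by $a_{\rb_G}$, whose restriction to each proper subgroup is zero.
\end{proof}

\subsection{The lower bound}
The following argument goes back to Atiyah--Tall \cite{AT}; see also \cite{tD}.

\begin{proposition}\label{prop:lower}
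We have $\delta_G(\alpha)\ge\lambda_p(\alpha)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:formal}(3), it suffices to treat the term $N=1$ of \eqref{eq:lambda} for a cyclic $p$-group $G=\langle g\rangle$. Let $f:S^V\to S^W$ have fixed point degree $d$. Apply \eqref{eq:burnside} to $f\wedge f:S^{V\otimes\C}\to S^{W\otimes\C}$ and pull back the $K$-theory Thom class of $W\otimes\C$. This gives an equation in the representation ring, whose character at $g$ is
\[c(g)\det(1-g\mid V)=d^2\det(1-g\mid W)\]
for some virtual representation $c$. The number $c(g)$ is an algebraic integer, and the claim follows.
\end{proof}

\subsection{Reduction to $p$-groups}

\begin{proposition}\label{prop:pgroups}
If $G/N$ is the largest $p$-group quotient of $G$, then $\delta_G(\alpha)=\delta_{G/N}(\alpha^N)$ and $\lambda_p(\alpha)=\lambda_p(\alpha^N)$.
\end{proposition}
\begin{proof}
The second claim is clear. For the first, by Lemma \ref{lem:formal} it suffices to show that $\delta_G(V)=0$ when $V^N=0$. By Dress's description of the idempotents of $A(G)_{(p)}$ \cite[Chapter 1]{tD}, there is an idempotent $e$ with $\Phi^He=1$ for $H\supseteq N$ and $\Phi^He=0$ otherwise. It restricts to zero on every isotropy group of $S(V)$. By induction over cells, its image in $\pi^0_G(S(V))_{(p)}$ is nilpotent, hence zero. So $e$ extends over $S^V$.
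\end{proof}

The next result shows that Theorem \ref{main:degree} covers the question of \cite{BHZ} for all subgroups.

\begin{proposition}
Let $H\subseteq G$ and $\alpha\in RO(G)$ with $\dim\alpha^H=0$. If $W_GH$ acts nontrivially on $\pi_{\alpha^H}S^0\cong\Z$, then $\Phi^H:\pi_\alpha^GS^0\to\Z$ is zero. Otherwise its image lies between $|W_GH|\,d_H(\alpha)\Z$ and $d_H(\alpha)\Z$.
\end{proposition}
\begin{proof}
The map $\Phi^H$ factors through restriction to $H$ and takes values in the $W_GH$-invariants. The double coset formula gives $\Phi^H\mathrm{tr}_H^Gy=\sum_{w\in W_GH}w\,\Phi^Hy$.
\end{proof}

\section{Two finite complexes}\label{sec:complexes}
In this section we construct a finite equivariant spectrum $F$, which will control the Milnor primitives $Q_i$, and finite spectra $T_n$, which will control the rest of the Steenrod algebra.

\subsection{Smith's idempotents}
Consider the partition $\mu=(p-1)\cdot(m,m-1,\ldots,1)$ of $N(m)=(p-1)\binom{m+1}2$. Its hook lengths are prime to $p$, so its Young symmetrizer is a unit multiple of an idempotent $e_m\in\Z_{(p)}[\Sigma_{N(m)}]$ \cite[Appendix C]{orange}.

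\begin{lemma}\label{lem:hook}
Let $M$ be a graded vector space over $\Q$ or $\F_p$ whose even and odd parts both have dimension $b\le m$. Then $e_mM^{\otimes N(m)}\neq0$ if and only if $(p-1)(m-b)\le b$.
\end{lemma}
\begin{proof}
Over $\Q$ this is the hook condition $\mu_{b+1}\le b$ of Berele--Regev \cite{BR}. Over $\F_p$, lift $M$ to a free graded $\Z_{(p)}$-module. The image of $e_m$ on its tensor power is a free summand, whose rank may be computed over either field.
\end{proof}

\subsection{An equivariant complex}

\begin{definition}
A spectrum $Y$ of finite type with an action of a finite group $\Gamma$ is \emph{formal} if $H^*(Y_{h\Gamma})\to H^*Y$ is onto.
\end{definition}

Formal spectra are closed under smash products and retracts. They include the spheres of virtual complex representations, by the Thom isomorphism.

\begin{proposition}\label{prop:F}
Let $E=(C_p)^r$ with $r\ge1$. There is a finite $E$-spectrum $F$ with the following properties.
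\begin{enumerate}
\item $\Phi^EF$ has nonzero rational homology.
\item If $|E/H|=p^s>1$, then $\Phi^HF$ is connective and formal for $E/H$, and $H^*\Phi^HF$ is $Q_i$-acyclic for $0\le i<s$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L=S(\rho_E)/\mu_p$, where $\mu_p$ acts by scalars. Put $m=p^r+1$ and
\[F=e_m\Sigma^\infty_+L^{N(m)},\qquad\text{so that}\qquad\Phi^HF=e_m\Sigma^\infty_+(L^H)^{N(m)}.\]
The space $L^H$ has one component for each character of $H$, and each component is the $E/H$-space $S(\rho_{E/H})/\mu_p$. In particular $L^E$ consists of $p^r$ circles, and Lemma \ref{lem:hook} with $b=p^r$ gives (1).

The cohomology of a component is a quotient of $H^*B\mu_p$, and its map to $B\mu_p$ extends over the Borel construction. This gives formality. The cohomology has a basis $x^j,zx^j$ for $0\le j<p^s$, with $Q_i(zx^j)=x^{j+p^i}$ and $Q_ix^j=0$. For $i<s$, the even and odd parts of the $Q_i$-homology of $H^*L^H$ therefore both have dimension $b=|H|p^i\le p^{r-1}$. Since $(p-1)(m-b)>b$, the K\"unneth formula and Lemma \ref{lem:hook} complete the proof.
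\end{proof}

\subsection{Even complexes}
Let $P_*=\F_p[t_1,t_2,\ldots]\subset\cA_*$, where $t_i=\xi_i$ for odd $p$ and $t_i=\xi_i^2$ for $p=2$.

\begin{proposition}\label{prop:T}
For $n\ge1$ there is a finite spectrum $T_n$ with the following properties.
\begin{enumerate}
\item Its cells lie in even dimensions between $0$ and $p^{4n}$, and its Euler characteristic is $p^{n\binom{p^n}2}$.
\item If $K$ is a $P_*$-comodule of finite type concentrated in degrees $\ge e$, then $\Ext^{i,t}_{P_*}(H_*T_n\otimes K)=0$ for $t<e+2p^ni$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B_*$ be the quotient Hopf algebra $P_*/(t_1^{p^n},t_2^{p^{n-1}},\ldots,t_n^p,t_{n+1},\ldots)$, and let $B\subset P$ be the dual algebras. Put $M=\tilde H^*\C P^{p^n}$. The elements $t_1,\ldots,t_n$ are matrix coefficients of $M$, and their $p^n$-th powers vanish in $B_*$. So $\Spec B_*$ is a closed subgroup of the $n$-th Frobenius kernel of $GL(M)$.

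Let $\varpi=(p^n-1,\ldots,1,0)$, and let $St$ be the simple $GL(M)$-module of highest weight $(p^n-1)\varpi$. We use the following facts from \cite[II.3.18, II.10.2, II.E]{Jantzen}. The Steinberg module $St$ has dimension $p^{n\binom{p^n}2}$ and is projective over the $n$-th Frobenius kernel. It is a summand of every tilting module with the same highest weight. Summands of tensor powers of $M$ are tilting. It follows in particular that $St$ is free over $B$.

The summand of a tensor power of $M$ cut out by $e_{p^n-1}$ has highest weight $(p-1)\varpi$. Its $(1+p+\cdots+p^{n-1})$-th tensor power therefore has $St$ as a summand. So $St$ is a summand of $M^{\otimes N}$ with $N=(p^n-1)\binom{p^n}2$. The map $\F_p[\Sigma_N]\to\mathrm{End}_{GL(M)}(M^{\otimes N})$ is onto \cite{dCP}, so this summand is cut out by an idempotent of $\F_p[\Sigma_N]$. That idempotent lifts to $\Z_{(p)}[\Sigma_N]$, because $\Q$ is a splitting field for $\Sigma_N$ \cite[\S30]{CR}. Let $T_n$ be the corresponding summand of $\Sigma^\infty(\C P^{p^n})^{\wedge N}$. Since $2Np^n\le p^{4n}$, this gives (1).

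The dual of $H_*T_n\otimes K$ is a $P$-module which is $B$-free and concentrated in degrees $\ge e$. The free $P$-module on a $B$-basis maps onto it. The kernel is again $B$-free, and it lies in degrees $\ge e+2p^n$, since $B=P$ in degrees below $2p^n$. Iterating gives a free resolution that proves (2).
\end{proof}

\begin{corollary}\label{cor:lines}
Let $Y$ be $(-m)$-connective of finite type, with $m\ge0$.
\begin{enumerate}
\item Suppose $1\le s\le n$ and $H^*Y$ is $Q_i$-acyclic for all $i<s$. Then $\Ext_{\cA_*}^{\sigma,\sigma}(H_*(T_n\wedge Y))=0$ for $\sigma>m/(2p^s-2)$.
\item Every class in $\pi_0(T_n\wedge Y)$ of Adams--Novikov filtration greater than $m/p^n$ is zero.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Lambda$ be the exterior algebra on all the $Q_i$. A bounded below module which is acyclic for $Q_0,\ldots,Q_{s-1}$ is free over the subalgebra they generate \cite{AM,MW}. By change of rings, $\Ext^j_{\Lambda_*}(H_*Y)$ is concentrated in internal degrees $\ge-m+j(2p^s-1)$. Consider the Cartan--Eilenberg spectral sequence
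\[\Ext^i_{P_*}\big(H_*T_n\otimes\Ext^j_{\Lambda_*}(H_*Y)\big)\implies\Ext_{\cA_*}^{i+j}(H_*(T_n\wedge Y)).\]
By Proposition \ref{prop:T}, the left side vanishes in internal degrees below $-m+(i+j)(2p^s-1)$. This proves (1).

For (2), filter $BP_*(T_n\wedge Y)=BP_*T_n\otimes_{BP_*}BP_*Y$ by powers of $(p,v_1,v_2,\ldots)$. The quotients are $P_*$-comodules $H_*T_n\otimes K$ with $K$ in degrees $\ge-m$. In each bidegree the cobar complex is finitely generated over $\Z_{(p)}$, and the filtration defines its $p$-adic topology. Hence $\Ext_{BP_*BP}^{i,i}$ vanishes when $i<-m+2p^ni$, and in particular when $i>m/p^n$. The Adams--Novikov spectral sequence converges for bounded below spectra, which gives (2).
\end{proof}

\section{The homology of fixed points and a vanishing line}\label{sec:vanishing}
We now smash the isotropy filtration with inflated spectra, as in \cite{CHR}. This gives a vanishing line for fixed points after smashing with $F\wedge T_r$. We then remove this factor at the cost of a fixed power of $a_{\rb}$.

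\subsection{The isotropy filtration}
Let $c(G)$ be the number of conjugacy classes of subgroups of $G$. A maximal chain of families of subgroups gives a natural filtration of $X^G$ with $c(G)$ layers
\[X[H]:=(\Phi^HX)_{hW_GH},\]
one for each conjugacy class \cite[Chapter V]{LMS}. For an ordinary spectrum $K$ we have $(K\wedge X)[H]\simeq K\wedge X[H]$, compatibly with \eqref{eq:projection}. In particular, a class in $\pi_0(X^G)$ has Adams filtration at least $s$ exactly when it lifts to $\pi_0^G(I^s\wedge X)$.

\begin{lemma}\label{lem:layers}
A composite of $c(G)$ maps of $G$-spectra, each zero on $\pi_0$ of every layer, is zero on $\pi_0^G$.
\end{lemma}
\begin{proof}
Each map moves a class at least one step down the filtration.
\end{proof}

\begin{lemma}\label{lem:borel}
If $Y$ is formal for $\Gamma$ and $H^*Y$ is $Q_i$-acyclic, then $H^*(Y_{h\Gamma})$ is $Q_i$-acyclic.
\end{lemma}
\begin{proof}
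Formality implies that $\Gamma$ acts trivially on $H^*Y$ and that the spectral sequence $H^*(B\Gamma)\otimes H^*Y\Rightarrow H^*(Y_{h\Gamma})$ collapses. So $H^*(Y_{h\Gamma})$ has a filtration by $\cA$-submodules, finite in each degree, whose quotients are sums of suspensions of $H^*Y$.
\end{proof}

\begin{lemma}\label{lem:adams}
Let $Y$ be of finite type, let $s\geq1$, and suppose that $\Ext_{\cA_*}^{\sigma,\sigma}(H_*Y)=0$ for all $\sigma\ge s$. Then $\pi_0(I^s\wedge Y)\to\pi_0(I^{s-1}\wedge Y)$ is zero.
\end{lemma}
\begin{proof}
For $\sigma\ge s$, the vanishing of the $E_2$-term implies that $\pi_0(I^{\sigma+1}\wedge Y)$ and $\pi_0(I^\sigma\wedge Y)$ have the same image in $\pi_0(I^{\sigma-1}\wedge Y)$. So the image in question consists of classes of infinite Adams filtration in $I^{s-1}\wedge Y$. This spectrum has finite type, so such classes vanish.
\end{proof}

\subsection{The vanishing line}
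Let $E=(C_p)^r$ with $r\ge1$, and write $\rb=\rb_E$. For $H\subseteq E$, put $q_H=\dim\rb^H=2(|E/H|-1)$.

\begin{definition}
Let $k\ge0$ be an integer. An $E$-spectrum $X$ is \emph{$k$-admissible} if $\Phi^EX\simeq0$ and, for each proper subgroup $H$, the spectrum $\Phi^HX$ is $(-kq_H)$-connective, of finite type, and formal for $E/H$.
\end{definition}

\begin{theorem}\label{thm:vanishing}
There is a constant $C$, depending only on $E$, with the following property. If $X$ is $k$-admissible and $y\in\pi_0(X^E)$ has Adams filtration at least $k+C$, then $a_{\rb}^Cy=0$ in $\pi_0^E(S^{C\rb}\wedge X)$.
\end{theorem}
\begin{proof}
Let $\cT$ be the class of finite $E$-spectra $K$ for which there is a constant $C_K$ such that
\[\pi_0^E(I^s\wedge K\wedge X)\to\pi_0^E(I^{s-C_K}\wedge K\wedge X)\]
is zero for all $k$, all $k$-admissible $X$, and all $s\ge k+C_K$.

This class is closed under retracts. If $X$ is $k$-admissible, then $\Sigma^{\pm1}X$ and $S^{\rb}\wedge X$ are $(k+1)$-admissible, so $\cT$ is closed under $\Sigma^{\pm1}$ and $S^{\rb}\wedge-$. Given a cofiber sequence $K'\to K\to K''$ with $K',K''\in\cT$, a class for $K$ lifts to $K'$ after $C_{K''}$ steps, and it then dies after $C_{K'}$ more. Thus $\cT$ is thick.

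We claim that $K_0=T_r\wedge F$ lies in $\cT$. Let $X$ be $k$-admissible. The layer of $K_0\wedge X$ at $E$ is zero. If $|E/H|=p^h>1$, the layer at $H$ is $T_r\wedge Y$ with $Y=(F\wedge X)[H]$. This $Y$ is $(-kq_H)$-connective of finite type. By Proposition \ref{prop:F}, the K\"unneth formula, and Lemma \ref{lem:borel}, its cohomology is $Q_i$-acyclic for $i<h$. As $q_H=2p^h-2$, Corollary \ref{cor:lines}(1) and Lemma \ref{lem:adams} show that
\[I^s\wedge K_0\wedge X\to I^{s-1}\wedge K_0\wedge X\]
is zero on $\pi_0$ of every layer when $s>k$. Lemma \ref{lem:layers} proves the claim, with $C_{K_0}=c(E)$.

It follows that $S^{\infty\rb}\wedge K_0\simeq S^{\infty\rb}\wedge i_*\Phi^EK_0$ lies in the localizing subcategory generated by $\cT$. The finite spectrum $\Phi^EK_0$ has nonzero rational homology, so the thick subcategory it generates contains $S^0$ \cite{HS}. Hence $S^{\infty\rb}$ also lies in this localizing subcategory.

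Since $\cT$ is a thick subcategory of compact objects, any map from a compact object to $S^{\infty\rb}$ now factors through an object of $\cT$ \cite{Neeman}. Factor the inclusion of $S^0$ as $S^0\to K\to S^{\infty\rb}$ with $K\in\cT$. By compactness of $K$ and $S^0$, the map $a_{\rb}^C$ factors through $K$ for some $C\ge C_K$. If $y$ has Adams filtration at least $k+C$, its image in $\pi_0^E(K\wedge X)$ is zero, and so $a_{\rb}^Cy=0$.
\end{proof}

\section{The growth of fixed point degrees}\label{sec:degrees}
In this section we prove Theorem \ref{main:degree}. We construct two families of maps for abelian groups, combine them along the tree of cyclic groups of characters, and then estimate the contribution of nonabelian quotients.

\subsection{Two families of maps}
Let $E$ be as above and let $k\ge1$. Let $\PP$ be the $E$-space of complex lines in $k\rho_E$, and let $\xi=\cO(p)$ be the $p$-th power of the dual of the tautological bundle. Define
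\[X_m=D(\PP^{-m\xi}).\]
The stable Euler class of $\xi$ is an element $x\in\pi_0^EX_1$, and the Euler class of $m\xi$ is $x^m\in\pi_0^EX_m$. The class $x$ need not vanish in $H_0(X_1^E)$. It does so locally on $\PP$, and this is nearly as good.

\begin{lemma}\label{lem:euler}
For $m\ge|E|$, the class $x^m\in\pi_0(X_m^E)$ has Adams filtration at least $m-|E|+1$.
\end{lemma}
\begin{proof}
For a character $\chi$ of $E$, let $U_\chi\subset\PP$ be the invariant open set on which the $\chi$-isotypic coordinate is nonzero. For a nonempty set $J$ of characters, put $U_J=\bigcap_{\chi\in J}U_\chi$ and $Y_m(J)=(D(U_J^{-m\xi}))^E$. The $U_\chi$ cover $\PP$, so $X_m^E=\lim_JY_m(J)$. This is a limit over a punctured $|E|$-cube.

Since $\chi^p=1$, the bundle $\xi|_{U_\chi}$ is pulled back from the bundle $\cO(p)$ on $\C P^{k-1}$ with trivial $E$-action. The mod $p$ Euler class of that bundle is zero. Hence $x$ has zero Hurewicz image in $H_0Y_1(J)$ for every $J$.

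Write $C^\bullet Y=H\F_p^{\wedge\bullet+1}\wedge Y$ for the cosimplicial Adams resolution. The group $\pi_0\lim_J\Tot\tau_{\le0}C^\bullet Y_1(J)$ embeds in $\prod_JH_0Y_1(J)$, because all the spectra in the diagram are coconnective. So the image of $x$ in $\lim_J\Tot C^\bullet Y_1(J)$ lifts to $\lim_J\Tot\tau_{\ge1}C^\bullet Y_1(J)$. The products $Y_1(J)^{\wedge m}\to Y_m(J)$ are natural in $J$, and $C^\bullet$ is lax monoidal. Therefore the image of $x^m$ in $\Tot C^\bullet(X_m^E)$ lifts to $\Tot Z^\bullet$, where
\[Z^\bullet=\lim_J\tau_{\ge m}C^\bullet Y_m(J).\]

Each $Z^q$ is $s$-connective for $s=m-|E|+1$, so $\pi_0\Tot_{s-1}Z^\bullet=0$. Thus $x^m$ vanishes in $\Tot_{s-1}C^\bullet(X_m^E)$, which is the cofiber of $I^s\wedge X_m^E\to X_m^E$.
\end{proof}

\begin{proposition}\label{prop:families}
Let $A\neq1$ be an abelian $p$-group and let $E=A/A^p$. There is a constant $C$ such that, for all $k\ge0$,
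\begin{enumerate}
\item $\delta_A(k\rb_E-C\rb_A)\le k$, and
\item $\delta_A(k(\chi\otimes\rho_E)-k\chi^p-C\rb_A)=0$ for each character $\chi$ of $A$ with $\chi^p\ne1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $\rb=\rb_E$, and let $C_0$ be the constant of Theorem \ref{thm:vanishing}.

(1) Isotropy separation gives exact sequences
\[\pi_0^ES^{-j\rb}\xrightarrow{\Phi^E}\Z_{(p)}\xrightarrow{\partial_j}\pi_0^E\big(\Sigma S(\infty\rb)_+\wedge S^{-j\rb}\big)\]
with $a_{\rb}\partial_j=\partial_{j-1}$. For $j=k$, the spectrum on the right is $k$-admissible. The class $p^{k+C_0}\partial_k(1)$ has Adams filtration at least $k+C_0$, so $\partial_{k-C_0}(p^{k+C_0})=0$. After reindexing, $\delta_E((k-2C_0)\rb)\le k$ for $k\ge C_0$. This inequality is trivial for smaller $k$. Now inflate to $A$ and use $\rb\subseteq\rb_A$.

(2) We may assume $k\ge1$. Put $m=k+C_0+|E|$. For $H\subseteq E$, the space $\PP^H$ is a disjoint union of copies of the projective space of $k\rho_{E/H}$, and $H$ acts trivially on the fibers of $\xi$ over it. By Atiyah duality, $\Phi^HX_m$ is a wedge of Thom spectra of virtual complex $E/H$-bundles over these projective spaces. It is formal, since the Thom classes and the classes $c_1(\cO(1))$ extend over the Borel constructions. Its bottom cells have dimension
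\[2m-2(k|E/H|-1)\ge2-kq_H.\]
Thus $X=S(\infty\rb)_+\wedge X_m$ is $k$-admissible. Moreover $\Phi^EX_m$ is $2$-connective, so $\pi_0^E(I^s\wedge X)\to\pi_0^E(I^s\wedge X_m)$ is onto for every $s$. Lemma \ref{lem:euler} and Theorem \ref{thm:vanishing} give $a_{\rb}^{C_0}x^m=0$.

Inflate this relation to $A$ and pull it back along the $A$-map $S(k(\chi\otimes\rho_E))\to\PP$. The bundle $\cO(1)$ pulls back to the product bundle with fiber $\chi$. So the Euler class of $m\chi^p\oplus C_0\rb$ vanishes on $S(k(\chi\otimes\rho_E))$. Both $\chi^p$ and $\rb$ are contained in $\rb_A$, and Lemma \ref{lem:formal} gives the claim.
\end{proof}

\subsection{Abelian groups}\label{subsec:abelian}
Keep $A$ and $E$ as in Proposition \ref{prop:families}. The cyclic subgroups $Z$ of the character group of $A$ form a tree with root $1$. The \emph{children} of $Z$ are the cyclic subgroups containing $Z$ with index $p$.

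For $Z\neq1$, let $R_Z$ be the sum of the characters that generate $Z$, so that $\rb_A=\bigoplus_{Z\neq1} R_Z$. Let $\alpha_Z$ be the part of $\alpha$ made up of the real irreducibles occurring in $R_Z$. With $\varphi$ denoting Euler's function, put
\[m_Z(\alpha)=\frac{\dim\alpha_Z}{2\varphi(|Z|)},\qquad\ell_Z(\alpha)=\sum_{1\ne Y\subseteq Z}m_Y(\alpha).\]
Thus $m_Z(R_Z)=1$ and $\ell_1=0$. A primitive $|Y|$-th root of unity $\zeta$ has $\nu_p(1-\zeta)=1/\varphi(|Y|)$, so
\[\lambda_p(\alpha)=\max_Z\ell_Z(\alpha).\]
We will also use the numbers $y_Z=\max_{Y\supseteq Z}(\ell_Y(\alpha)-\ell_Z(\alpha))$. They satisfy
\begin{equation}\label{eq:y}
y_Z\ge0,\qquad y_1=\lambda_p(\alpha),\qquad y_Z\ge m_{Z'}(\alpha)+y_{Z'}\ \text{ for each child }Z'\text{ of }Z.
\end{equation}

\begin{lemma}\label{lem:monotone}
If $V,W$ are reduced and $m_Z(V)\le m_Z(W)$ for all $Z\neq1$, then $V\preceq W$. If $m_Z(\alpha)\le m_Z(\beta)$ for all $Z\neq1$, then $\delta_A(\alpha)\le\delta_A(\beta)$.
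\end{lemma}
\begin{proof}
The irreducibles in $R_Z$ have the same dimension, and the power maps $z\mapsto z^j$ give equivariant maps between the unit spheres of any two of them. This proves the first claim. It implies $\delta_A(\alpha-\beta)=0$, which proves the second.
\end{proof}

Let $R_Z^+$ be the sum of the $R_{Z'}$ over the children $Z'$ of $Z$. Then $R_1^+=\rb_E$. Suppose $Z\ne1$ has a child generated by $\chi$. The representation $\chi\otimes\rho_E$ is the sum of the $p$-th roots of $\chi^p$. Each root generates a child of $Z$, and each child contains $p$ roots. Hence
\begin{equation}\label{eq:children}
m_Y(R_Z^+)=\varphi(|Z|)\,m_Y(\chi\otimes\rho_E),\qquad m_Y(R_Z)=\varphi(|Z|)\,m_Y(\chi^p)
\end{equation}
for all $Y\neq1$.

\begin{theorem}\label{thm:abelian}
For an abelian $p$-group $A$, there is a constant $C$ such that $\delta_A(\alpha-C\rb_A)\le\lambda_p(\alpha)$ for all $\alpha$. In particular $\delta_A(\alpha)\le\lambda_p(\alpha)+C\delta_A(\rb_A)$.
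\end{theorem}
\begin{proof}
Let $j_Z=\lfloor y_Z\rfloor\geq0$ and
\[\beta=j_1R_1^++\sum_{Z\ne1}j_Z(R_Z^+-R_Z).\]
Apply Proposition \ref{prop:families}(1) to the first term. If $Z\neq1$ has a child, apply Proposition \ref{prop:families}(2) to its term, using \eqref{eq:children} and Lemma \ref{lem:monotone}. The remaining terms are negatives of representations. Adding up, $\delta_A(\beta-C_1\rb_A)\le j_1\le\lambda_p(\alpha)$ for a constant $C_1$.

If $Z'$ is a child of $Z$, then \eqref{eq:y} gives $m_{Z'}(\beta)=j_Z-j_{Z'}\ge m_{Z'}(\alpha)-1$. By Lemma \ref{lem:monotone}, we may take $C=C_1+1$.
\end{proof}

\subsection{Nonabelian groups}
Here we smash the isotropy filtration with $BP$. We use the following form of the nilpotence theorem, due to Hopkins--Smith; see \cite[Theorem 3.30]{Mathew} and \cite[Appendix B]{BHS}. There is a function $f(m)=o(m)$ such that, for every $(-m)$-connective spectrum $Y$, all classes in $\pi_0Y$ of Adams--Novikov filtration at least $f(m)$ vanish.

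\begin{proposition}\label{prop:nonabelian}
Let $G$ be a $p$-group, and let $V$ be a representation of dimension $m\geq1$ with $V^{G'}=0$.
\begin{enumerate}
\item $\delta_G(V-N\rb_G)=0$ for an integer $N=o(m)$ depending only on $G$ and $m$.
\item $\delta_G(V)=O(m^{3/4})$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with the usual flag manifold argument; compare \cite{MNN}. Let $\Gamma$ be a nonabelian quotient of $G$, and let $M$ be the manifold of complete flags in $\rho_\Gamma$. Its isotropy groups are abelian, hence proper, so $M$ maps equivariantly to $S(u\rb_\Gamma)$ for some $u$. By the splitting principle, $BP^*(B\Gamma)\to BP^*(M_{h\Gamma})$ is injective. So the $BP$-Euler class of $u\rb_\Gamma$ is zero. Equivalently, $BP\wedge a_{\rb_\Gamma}^u$ is null as a map of spectra with $\Gamma$-action. Fix one $u\geq1$ that works for all such $\Gamma$.

Put $\rb=\rb_G$ and $X_j=D(S(V)_+)\wedge S^{ju\rb}$. All layers $X_j[H]$ are $(-m)$-connective of finite type. We claim that $a_{\rb}^u:X_j[H]\to X_{j+1}[H]$ is null after smashing with $BP$. There are three cases.
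\begin{itemize}
\item If $H\supseteq G'$, then $V^H=0$ and the layers vanish.
\item If $H$ is not normal, then $\rb^H$ has a nonzero $W_GH$-fixed vector, and the map is already null.
\item Otherwise $\Gamma=G/H$ is nonabelian and $\rb^H=\rb_\Gamma$, so the first paragraph applies.
\end{itemize}
Thus a composite of $h$ of these maps takes values in Adams--Novikov filtration at least $h$ on each layer. The same holds after smashing with any ordinary spectrum.

Take $h=f(m)$. By Lemma \ref{lem:layers}, $a_{\rb}^N$ vanishes on $S(V)$ for $N=c(G)uh$. This proves (1).

For (2), let $n\ge1$ be least with $p^{4n}\ge m$, and put $h=\lfloor(m+p^{4n})/p^n\rfloor+1$. Apply Corollary \ref{cor:lines}(2) to $Y=DT_n\wedge X_j[H]$. Together with Lemma \ref{lem:layers}, it shows that $a_{\rb}^N$ annihilates $\pi_0^G(T_n\wedge DT_n\wedge X_0)$ for $N=c(G)uh$. The composite $S^0\to T_n\wedge DT_n\to S^0$ is the Euler characteristic of $T_n$. So $p^{n\binom{p^n}2}a_{\rb}^N$ vanishes on $S(V)$, and
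\[\delta_G(V)\le n\binom{p^n}2+N\delta_G(\rb)=O(m^{3/4}).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:degree}
Let $G$ be a finite group. There is a constant $C$ such that, for all reduced $V$ and $W$,
\[0\le\delta_G(V-W)-\lambda_p(V-W)\le C(1+\dim V)^{3/4}.\]
The difference is bounded if and only if the largest $p$-group quotient of $G$ is abelian.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:pgroups}, we may assume that $G$ is a $p$-group. The lower bound is Proposition \ref{prop:lower}. Write $\alpha=V-W$ and $V=V^{G'}\oplus V_1$. Then $\lambda_p(\alpha)=\lambda_p(\alpha^{G'})$, and Lemma \ref{lem:formal} gives
\[\delta_G(\alpha)\le\delta_{G/G'}(\alpha^{G'})+\delta_G(V_1).\]
Theorem \ref{thm:abelian} and Proposition \ref{prop:nonabelian}(2) give the upper bound. If $G$ is abelian, then $V_1=0$ and the difference is bounded.

If $G$ is nonabelian, choose $V\ne0$ with $V^{G'}=0$, so that $\lambda_p(kV)=0$ for all $k$. We show that $\delta_G(kV)\to\infty$, using the Segal conjecture as in \cite{Bartsch}. Let $J$ be the $p$-completion of the augmentation ideal of $A(G)$. By Carlsson's theorem \cite{Carlsson}, $J$ maps isomorphically to the limit of the finite groups $\tilde\pi^0(BG^{(i)})$. The kernels $J_i$ of the maps to these groups are closed and decreasing, with zero intersection. By compactness, for each $j$ we have $J_i\subseteq p^jJ$ for some $i$.

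For large $k$, there is a $G$-map $EG^{(i)}\to S(kV)$. For any $w:S^{kV}\to S^0$, the element $wa_{kV}\in A(G)$ vanishes on $S(kV)$, and so it lies in $J_i$. Hence $p^j$ divides $\Phi^Gw$.
\end{proof}

\section{Maps between unit spheres}\label{sec:maps}
We finish by passing from stable maps to maps of spaces. Throughout this section $G$ is a nontrivial $p$-group and spectra are not localized. By Lemma \ref{lem:formal}(1), the conditions $\delta_G(\alpha)=0$ and $d_G(\alpha)=1$ are equivalent.

\subsection{Desuspension}
In the metastable range, the stable Euler class is the only obstruction to a nowhere zero section; this is also the starting point of \cite{Stolz}. We arrange to be in that range by leaving most of the source unchanged.

\begin{definition}
A reduced representation $V$ has the \emph{gap property} if $\dim V^K\ge2\dim V^H$ whenever $K\subsetneq H$.
\end{definition}

\begin{lemma}\label{lem:desuspend}
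Suppose $V$ has the gap property and $a_U$ vanishes on $S(jV)$, where $j\geq1$. Then $kV\preceq(k-j)V\oplus U$ for all $k\ge2j+2$.
\end{lemma}
\begin{proof}
Put $W=(k-j)V\oplus U$. Then $a_W$ is divisible by $a_{kV}$, so it vanishes on $S(kV)$. Let $\Pi$ be the $G$-space of paths in $\Omega^\infty\Sigma^\infty S^W$ from the image of $0$ to the base point. A nullhomotopy gives a $G$-map $S(kV)\to\Pi$. Meridians give a $G$-map $S(W)\to\Pi$, and we wish to lift the first map through the second up to homotopy.

Let $H$ be a subgroup with $e=\dim V^H\ge1$, and put $w=\dim W^H$. By the tom Dieck splitting, $(\Omega^\infty\Sigma^\infty S^W)^H$ is the product of $QS^w$ with the spaces $Q((S^{W^K})_{hW_HK})$, over conjugacy classes of subgroups $K\subsetneq H$. By the Freudenthal theorem, the connectivity of the map $S(W)^H\to\Pi^H$ is therefore at least
\[\min\Big(2w-3,\ \min_{K\subsetneq H}\dim W^K-2\Big)\ge2(k-j)e-3\ge ke-1.\]
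The first inequality uses the gap property. Since $ke-1=\dim S(kV)^H$, the lift can be constructed one equivariant cell at a time.
\end{proof}

\begin{proposition}\label{prop:iterate}
Suppose $V$ has the gap property, $V'$ is reduced, and $g$ is a nonnegative integer-valued function with $\delta_G(jV-jV'-g(j)\rb_G)=0$ for all $j\ge1$. Then $kV\preceq kV'\oplus N\rb_G$, where $N=O(\log k)$ if $g$ is bounded, and $N=o(k)$ if $g(j)=o(j)$.
\end{proposition}
\begin{proof}
For $k\ge4$, put $j=\lfloor k/4\rfloor$. Lemmas \ref{lem:formal}(5) and \ref{lem:desuspend} give
\[kV\preceq(k-j)V\oplus jV'\oplus(g(j)+1)\rb_G.\]
Repeat this on the summand $(k-j)V$. Since $k-j-3\le\frac34(k-3)$, after $O(\log k)$ steps at most three copies of $V$ remain. These embed in a fixed multiple of $\rb_G$.

The values $j_1,j_2,\ldots$ used have sum at most $k$, and $N=\sum_i(g(j_i)+1)+O(1)$. This proves the claim for bounded $g$. If $g(j)=o(j)$, then for each $\epsilon>0$ we have $g(j)\le\epsilon j+C_\epsilon$ for some $C_\epsilon$, and so $N\le\epsilon k+O_\epsilon(\log k)$.
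\end{proof}

\subsection{The existence of equivariant maps}

\begin{theorem}\label{thm:maps}
Let $V,W$ be reduced. If $V\preceq W$, then $\lambda_p(V-W)=0$. If $\lambda_p(V-W)=0$, then $V\preceq W\oplus N\rb_G$ for an integer $N=o(\dim V)$ depending only on $G$ and $\dim V$. If $G$ is abelian, one may take $N=O(\log\dim V)$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{lem:formal}(2) and Proposition \ref{prop:lower}.

For the converse, suppose first that $G=A$ is abelian, and use the notation of Section \ref{subsec:abelian}. We claim that for $Z\ne1$,
\begin{equation}\label{eq:step}
kR_Z^+\preceq kR_Z\oplus O(\log k)\rb_A.
\end{equation}
We may assume that $Z$ has a child, generated by $\chi$. By \eqref{eq:children} and Lemma \ref{lem:monotone}, it suffices to show that $k(\chi\otimes\rho_E)\preceq k\chi^p\oplus O(\log k)\rb_A$. For this we may divide $A$ by $A^p\cap\ker\chi$, and so assume that $\chi$ is faithful on $A^p$. The representation $\chi\otimes\rho_E$ is induced from $\chi|_{A^p}$. Its $H$-fixed points have complex dimension $|E|/|H|$ if $H\cap A^p=1$, and they vanish otherwise. So it has the gap property, and \eqref{eq:step} follows from Propositions \ref{prop:families}(2) and \ref{prop:iterate}.

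Now form the numbers $y_Z$ for $\alpha=V-W$. They satisfy $y_Z\le\dim V$ and $y_1=0$. For $t\ge1$, let $U_t=\bigoplus_{Z\ne1}\lceil u_{t,Z}\rceil R_Z$, where
\[u_{t,Z}=\begin{cases}m_Z(V)&|Z|<p^t,\\ m_Z(V)+y_Z&|Z|=p^t,\\ m_Z(W)&|Z|>p^t.\end{cases}\]
For large $t$ we have $V\preceq U_t$. If $Z'$ is a child of $Z$, then \eqref{eq:y} reads
\[m_{Z'}(V)+y_{Z'}\le m_{Z'}(W)+y_Z.\]
Applying \eqref{eq:step} with $k=\lceil y_Z\rceil$ to each $Z$ of order $p^t$, we obtain
\[U_{t+1}\preceq U_t\oplus O(\log\dim V)\rb_A.\]
The same inequality with $Z=1$ gives $U_1\preceq W\oplus\rb_A$. The number of steps depends only on $A$, so this proves the abelian case.

For general $G$, write $V=V^{G'}\oplus V_1$. The abelian case applies to $V^{G'}$ and $W^{G'}$. The representation $V_1$ embeds in $(\dim V)V_0$, where $V_0$ is the complement of $\rho_{G/G'}$ in $\rho_G$. We have
\[\dim V_0^H=2\,|G:H|\,\big(1-|G':G'\cap H|^{-1}\big).\]
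When $H$ is replaced by a proper subgroup, the index $|G:H|$ at least doubles and the last factor does not decrease. So $V_0$ has the gap property. Propositions \ref{prop:nonabelian}(1) and \ref{prop:iterate}, with $V'=0$, give $kV_0\preceq o(k)\rb_G$. Taking the join of the two maps completes the proof.
\end{proof}

\begin{corollary}\label{cor:BU}
If $G$ is abelian, then $n/\kappa(G)\le b_G(n)\le n/\kappa(G)+O(\log n)$. If $G$ is nonabelian, then $b_G(n)=o(n)$.
\end{corollary}
\begin{proof}
In the nonabelian case $V_0\ne0$, and we have just shown that $kV_0\preceq o(k)\rb_G$.

If $G$ is abelian, we may compute $\kappa(G)$ in the character group. Below, $Y$ runs over its maximal cyclic subgroups. For $Z\ne1$, put
\[\kappa_Z=\sum_{Y\supseteq Z}|Y/Z|=\sum_{Y\supseteq Z}\varphi(|Y|)/\varphi(|Z|),\]
so that $1\le\kappa_Z\le\kappa(G)$. If $V\preceq W$, then $\ell_Y(V)\le\ell_Y(W)$ for every $Y$. Multiplying by $2\varphi(|Y|)$ and summing over $Y$ gives
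\[\dim V\le\sum_{Z\neq1}\kappa_Z\dim V_Z\le\sum_{Z\neq1}\kappa_Z\dim W_Z\le\kappa(G)\dim W.\]

For the upper bound, choose $Z$ with $\kappa_Z=\kappa(G)$, and take $V=k\bigoplus_{Y\supseteq Z}R_Y$ and $W=kR_Z$. Then $\lambda_p(V-W)=0$ and $\dim V=\kappa(G)\dim W$. Apply Theorem \ref{thm:maps} with the least $k$ for which $\dim V\ge n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} J. F. Adams and H. R. Margolis, \emph{Modules over the Steenrod algebra}, Topology 10 (1971).
\bibitem{AT} M. F. Atiyah and D. O. Tall, \emph{Group representations, $\lambda$-rings and the $J$-homomorphism}, Topology 8 (1969).
\bibitem{BHZ} W. Balderrama, Y. Hou, and S. Zhang, \emph{$C_{p^n}$-equivariant Mahowald invariants}, arXiv:2411.00421.
\bibitem{six} T. Barthel, M. Hausmann, N. Naumann, T. Nikolaus, J. Noel, and N. Stapleton, \emph{The Balmer spectrum of the equivariant homotopy category of a finite abelian group}, Invent. Math. 216 (2019).
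\bibitem{Bartsch} T. Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology 31 (1992).
\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. 64 (1987).
\bibitem{Bredon} G. E. Bredon, \emph{Equivariant stable stems}, Bull. Amer. Math. Soc. 73 (1967).
\bibitem{BG} R. Bruner and J. Greenlees, \emph{The Bredon--L\"offler conjecture}, Experiment. Math. 4 (1995).
\bibitem{BHS} R. Burklund, J. Hahn, and A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, arXiv:1910.14116.
\bibitem{BHLM} R. Burklund, M. Hausmann, I. Levy, and L. Meier, \emph{Periodicity in $G$-spectra}, arXiv:2612.04707.
\bibitem{Carlsson} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).
\bibitem{CHR} C. Carrick, M. A. Hill, and D. C. Ravenel, \emph{The homological slice spectral sequence in motivic and Real bordism}, arXiv:2304.01960.
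\bibitem{Crabb} M. C. Crabb, \emph{Connective $K$-theory and the Borsuk--Ulam theorem}, preprint.
\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. I}, Wiley, 1981.
\bibitem{dCP} C. de Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976).
\bibitem{tD} T. tom Dieck, \emph{Transformation groups and representation theory}, Lecture Notes in Math. 766, Springer, 1979.
\bibitem{GI} B. J. Guillou and D. C. Isaksen, \emph{The Bredon--Landweber region in $C_2$-equivariant stable homotopy groups}, Doc. Math. 25 (2020).
\bibitem{HPS} M. J. Hopkins, J. H. Palmieri, and J. H. Smith, \emph{Vanishing lines in generalized Adams spectral sequences are generic}, Geom. Topol. 3 (1999).
\bibitem{HS} M. J. Hopkins and J. H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. 148 (1998).
\bibitem{Iriye} K. Iriye, \emph{On images of the fixed-point homomorphism in the $\Z/p$-equivariant stable homotopy groups}, J. Math. Kyoto Univ. 29 (1989).
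\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{KL} N. J. Kuhn and C. J. R. Lloyd, \emph{Chromatic fixed point theory and the Balmer spectrum for extraspecial $2$-groups}, Amer. J. Math. 146 (2024).
\bibitem{Landweber} P. S. Landweber, \emph{On equivariant maps between spheres with involutions}, Ann. of Math. 89 (1969).
\bibitem{LMS} L. G. Lewis, J. P. May, and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.
\bibitem{MR} M. E. Mahowald and D. C. Ravenel, \emph{The root invariant in homotopy theory}, Topology 32 (1993).
\bibitem{Mathew} A. Mathew, \emph{Examples of descent up to nilpotence}, arXiv:1701.01528.
\bibitem{MNN} A. Mathew, N. Naumann, and J. Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).
\bibitem{Meyer} D. M. Meyer, \emph{$\Z/p$-equivariant maps between lens spaces and spheres}, Math. Ann. 312 (1998).
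\bibitem{MW} H. Miller and C. Wilkerson, \emph{Vanishing lines for modules over the Steenrod algebra}, J. Pure Appl. Algebra 22 (1981).
\bibitem{Mitchell} S. A. Mitchell, \emph{Finite complexes with $A(n)$-free cohomology}, Topology 24 (1985).
\bibitem{Nagasaki} I. Nagasaki, \emph{Elementary abelian $p$-groups are the only finite groups with the Borsuk--Ulam property}, J. Fixed Point Theory Appl. 23 (2021).
\bibitem{Neeman} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).
\bibitem{orange} D. C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton, 1992.
\bibitem{Stolz} S. Stolz, \emph{The level of real projective spaces}, Comment. Math. Helv. 64 (1989).
\end{thebibliography}

\end{document}
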